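\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bg}{{\bar g}}

\begin{document}

\title{A direct proof of volume comparison for scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Yuan's volume comparison theorems for scalar curvature. Near a closed strictly stable Einstein metric, we show that a normalized sequence of counterexamples converges to a transverse-traceless tensor which violates stability. The argument needs no slice theorem, Morse lemma or Yamabe theory. It treats the sphere and all signs of the Einstein constant together, and it requires closeness only in $C^1$. For small geodesic balls in a $V$-static space, the comparison follows from the same expansion of scalar curvature, written in harmonic coordinates.
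\end{abstract}

\maketitle

\section{Introduction}

By Bishop's theorem, a positive lower bound on Ricci curvature gives an upper bound on volume. Scalar curvature carries much less information, and one can expect it to control volume only near special metrics. The relevant class was found by Miao and Tam \cite{MT1}.

\begin{definition}
A \emph{$V$-static space} $(M^n,\bg,f,\kappa)$ consists of a Riemannian manifold, a smooth function $f\not\equiv0$ and a constant $\kappa$ such that
\begin{equation}\label{eq:static}
\nabla^2 f-(\Delta f)\bg-f\,Ric_\bg=\kappa\bg .
\end{equation}
\end{definition}

Corvino, Eichmair and Miao \cite{CEM} showed that on a domain which is not $V$-static, scalar curvature and volume can be perturbed independently. In the opposite direction, following \cite{BM,MT2,QY}, Yuan proved a comparison theorem for small $V$-static balls.

\begin{thmA}[Yuan \cite{Yuan}]
Let $(M^n,\bg,f,\kappa)$ be $V$-static, with $n\geq3$ and $\kappa\ne0$, and let $p$ be an interior point with $f(p)>0$. There are $r_0,\varepsilon_0>0$ with the following property. If $\Omega=B_r(p)$ with $0<r<r_0$, and $g$ is a metric on $\Omega$ such that
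\begin{itemize}
\item $R_g\geq R_\bg$ in $\Omega$,
\item $H_g\geq H_\bg$ and $g|_{T\partial\Omega}=\bg|_{T\partial\Omega}$ on $\partial\Omega$,
\item $\|g-\bg\|_{C^2(\Omega,\bg)}<\varepsilon_0$,
\end{itemize}
then
$$\kappa\,\big(V_\Omega(g)-V_\Omega(\bg)\big)\geq0 .$$
Equality occurs exactly when $g$ is isometric to $\bg$.
\end{thmA}

On closed manifolds, the question is motivated by conjectures of Schoen for hyperbolic metrics and of Bray for the round sphere. Besson, Courtois and Gallot \cite{BCG} proved the former near the hyperbolic metric, and a proof of the latter by Ricci flow was recently given by Jiang, Li and Wang \cite{JLW}. Both models satisfy the following condition.

\begin{definition}
A closed Einstein manifold $(M^n,\bg)$, $n\geq3$, is \emph{strictly stable} if there is $c_0>0$ such that
\begin{equation}\label{eq:stable}
\int_M\big(|\nabla k|^2-2\langle Rm_\bg\cdot k,k\rangle\big)\,dv_\bg\geq c_0\int_M|k|^2\,dv_\bg
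\end{equation}
for every smooth symmetric $2$-tensor $k$ which is \emph{transverse-traceless} (TT), meaning that $\Div k=0$ and $\tr k=0$.
\end{definition}

Our main purpose is to give a simple proof of the main theorem of \cite{Yuan}:

\begin{thmB}[Yuan \cite{Yuan}]
Let $(M^n,\bg)$ be a closed strictly stable Einstein manifold with $Ric_\bg=(n-1)\lambda\bg$ and $\lambda\neq0$. There is $\varepsilon_0>0$ such that every metric $g$ with
$$R_g\geq n(n-1)\lambda\qquad\text{and}\qquad\|g-\bg\|_{C^1(M,\bg)}<\varepsilon_0$$
satisfies
\begin{itemize}
\item $V_M(g)\leq V_M(\bg)$ when $\lambda>0$,
\item $V_M(g)\geq V_M(\bg)$ when $\lambda<0$.
\end{itemize}
Equality occurs exactly when $g$ is isometric to $\bg$.
\end{thmB}

The same argument gives the Ricci-flat counterpart.

\begin{thmC}[Dai, Wang and Wei \cite{DWW1}; see also \cite{Yuan}]
Let $(M^n,\bg)$ be closed, strictly stable and Ricci-flat. Every metric $g$ with $R_g\geq0$ which is sufficiently $C^1$-close to $\bg$ is isometric to a constant multiple of $\bg$.
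\end{thmC}

\begin{remark}
In \cite{Yuan}, Theorems B and C are stated under the stronger hypothesis of $C^2$-closeness. For the round sphere, a version with $W^{1,p}$-closeness is due to Zhang \cite{Zhang}.
\end{remark}

Earlier proofs in the closed case show that $\bg$ is a local extremum of an auxiliary functional. Yuan restricts such a functional to an Ebin--Palais slice. He then combines the Lichnerowicz--Obata theorem, Koiso's rigidity theorem and the Morse lemma on Banach manifolds from \cite{FM}, with the sphere as a separate case. Dai, Wang and Wei \cite{DWW1,DWW2} treat $\lambda\leq0$ through the conformal Laplacian and the Yamabe functional. Dahl and Kr\"oncke \cite{DK} (see also the survey \cite{Kr}) use a variant of Perelman's $\lambda$-functional and an extension of the structure theorems of Ebin and Koiso. Their theory, set in the $C^{2,\alpha}$ topology, also covers stable integrable metrics, which we do not consider. Closest to our approach are the direct estimates of Brendle and Marques \cite{BM}, Miao and Tam \cite{MT2}, and Zhang \cite{Zhang} near metrics of constant curvature.

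The simplification comes from using the inequality $R_g\geq R_\bg$ a second time. Write $g=\bg+h$, with $h$ nearly divergence-free and the volume unchanged. The integral of $R_g-R_\bg$ is then of second order in $h$. Since the integrand is nonnegative, its $L^1$ norm is of second order too. Hence any limit of $h/\|h\|_{W^{1,2}}$ solves the linearized scalar curvature equation, and this forces it to be trace-free. We therefore need positivity of the second variation only on TT tensors, where it is the hypothesis. For Theorem A, we rescale the ball to unit size. Harmonic coordinates and Friedrichs' inequality for functions then replace the slice lemma of \cite{BM} and the tensor eigenvalue estimate of \cite{QY}, on which the original proof relies. The rescaling also shows directly that $\varepsilon_0$ is independent of $r$.

Several ingredients are borrowed. The divergence form of scalar curvature is classical; see \cite{LL}. The formulas of Section 3 are versions of those in \cite{BM,MT2,Yuan} which assume no gauge condition. The linear decompositions in Section 5 are those of Berger and Ebin \cite{BE} and York \cite{York}. Fischer and Marsden \cite{FM} already evaluated the second variation on solutions of the linearized equation, and normalizing a sequence of counterexamples is the usual way to prove second-order sufficient conditions in constrained optimization \cite{BS}. Bartnik \cite{Bartnik} used harmonic coordinates to prove positivity of mass near the Euclidean metric. Beyond textbook Riemannian geometry, our proofs assume only linear elliptic theory, the basic properties of Sobolev spaces and the inverse function theorem.

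Section 2 fixes notation and Section 3 derives the expansions. Theorem A is proved in Section 4, and Theorems B and C in Section 5. A reader interested only in closed manifolds needs just Lemma \ref{lem:interior} and Section 5.

\section{Notation and conventions}

Manifolds are connected and of dimension $n\geq3$. Metrics are smooth, up to the boundary if there is one. Let $(\Omega,\bg)$ be compact, with possibly empty boundary $\Sigma$.

\begin{enumerate}
\item Covariant derivatives, traces, norms and integrals refer to $\bg$, and we omit the volume forms. Indices are raised with $\bg$, except that $g^{\alpha\beta}$ is the inverse of $g$. Greek indices range over $1,\dots,n$, and Latin indices over $1,\dots,n-1$.

\item The Ricci tensor of $\bg$ is $R_{\beta\gamma}=\bg^{\alpha\delta}R_{\alpha\beta\gamma\delta}$. For a symmetric $2$-tensor $h$,
$$(Rm_\bg\cdot h)_{\beta\gamma}=R_{\alpha\beta\gamma\delta}h^{\alpha\delta},\qquad (h^2)_{\alpha\beta}=h_\alpha{}^\gamma h_{\gamma\beta},\qquad(\Div h)_\beta=\nabla^\alpha h_{\alpha\beta}.$$

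\item Along $\Sigma$, we write $\nu$ for the outward unit normal, $\{e_i\}$ for a local orthonormal tangent frame, $A_{ij}=\langle\nabla_{e_i}\nu,e_j\rangle$ for the second fundamental form, and $H_\bg=\sum_iA_{ii}$ for the mean curvature.

\item A norm $\|\cdot\|$ without subscript is the $W^{1,2}(\Omega,\bg)$ norm.
\end{enumerate}

\section{Geometric expansion formulas}

Let $g=\bg+h$ with $|h|\leq\frac12$, and put $\tau=\tr h$. In this section the constants in $O(\cdot)$ depend only on $n$. Define a vector field $Y=W+\frac12Z$ by
$$W^\gamma=g^{\alpha\beta}g^{\gamma\delta}(\nabla_\alpha h_{\beta\delta}-\nabla_\delta h_{\alpha\beta}),\qquad
Z^\gamma=h^{\alpha\beta}\nabla_\alpha h_\beta{}^\gamma-h^{\gamma\beta}\nabla^\alpha h_{\alpha\beta}.$$
In particular,
\begin{equation}\label{eq:Y}
Y=\Div h-d\tau+O(|h||\nabla h|).
\end{equation}

\begin{lemma}\label{lem:interior}
Let $Q(h)=|\nabla h|^2-2\langle Rm_\bg\cdot h,h\rangle+|d\tau|^2-2|\Div h|^2$. Then
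\begin{equation}\label{eq:R}
R_g-R_\bg=\Div Y-\langle Ric_\bg,h-\tfrac12h^2\rangle-\tfrac14Q(h)+O\big(|h||\nabla h|^2+|Ric_\bg||h|^3\big)
\end{equation}
and
\begin{equation}\label{eq:V}
2\big(V_\Omega(g)-V_\Omega(\bg)\big)=\int_\Omega\big(\tau-\tfrac12|h|^2+\tfrac14\tau^2+O(|h|^3)\big).
\end{equation}
\end{lemma}

\begin{proof}
The connections of $g$ and $\bg$ differ by the tensor
$$\Gamma^\gamma_{\alpha\beta}=\tfrac12g^{\gamma\delta}(\nabla_\alpha h_{\beta\delta}+\nabla_\beta h_{\alpha\delta}-\nabla_\delta h_{\alpha\beta}),$$
so
$$R_g=g^{\alpha\beta}\big(R_{\alpha\beta}+\nabla_\gamma\Gamma^\gamma_{\alpha\beta}-\nabla_\alpha\Gamma^\gamma_{\gamma\beta}+\Gamma^\gamma_{\gamma\delta}\Gamma^\delta_{\alpha\beta}-\Gamma^\gamma_{\alpha\delta}\Gamma^\delta_{\gamma\beta}\big).$$
Since $W^\gamma=g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}-g^{\gamma\beta}\Gamma^\alpha_{\alpha\beta}$, the difference $R_g-g^{\alpha\beta}R_{\alpha\beta}-\Div W$ is the sum of four terms. With $S=\nabla_\gamma h_{\alpha\beta}\nabla^\alpha h^{\beta\gamma}$, they are, modulo $O(|h||\nabla h|^2)$,
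\begin{align*}
-(\nabla_\gamma g^{\alpha\beta})\Gamma^\gamma_{\alpha\beta}&\equiv S-\tfrac12|\nabla h|^2,&
(\nabla_\alpha g^{\alpha\beta})\Gamma^\gamma_{\gamma\beta}&\equiv-\tfrac12\langle\Div h,d\tau\rangle,\\
-g^{\alpha\beta}\Gamma^\gamma_{\alpha\delta}\Gamma^\delta_{\gamma\beta}&\equiv\tfrac14|\nabla h|^2-\tfrac12S,&
g^{\alpha\beta}\Gamma^\gamma_{\gamma\delta}\Gamma^\delta_{\alpha\beta}&\equiv\tfrac12\langle\Div h,d\tau\rangle-\tfrac14|d\tau|^2 .
\end{align*}
These add up to $\frac12S-\frac14|\nabla h|^2-\frac14|d\tau|^2$. The Ricci identity gives
$$S=\Div Z+|\Div h|^2-\langle Ric_\bg,h^2\rangle+\langle Rm_\bg\cdot h,h\rangle .$$
Together with $g^{\alpha\beta}=\bg^{\alpha\beta}-h^{\alpha\beta}+(h^2)^{\alpha\beta}+O(|h|^3)$, this proves \eqref{eq:R}. Formula \eqref{eq:V} follows by expanding $dv_g/dv_\bg=\exp\big(\frac12\tr\log(I+h)\big)$.
\end{proof}

For Theorem A we also need the flux of $Y$ through the boundary. The weight $2w$ below agrees to first order with the weight $2-h(\nu,\nu)$ of Brendle and Marques \cite{BM}.

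\begin{lemma}\label{lem:boundary}
Assume $h|_{T\Sigma}=0$. Along $\Sigma$, write $h(\nu,\cdot)=u\nu+\xi$ with $\xi$ tangent, and let $w=(1+u-|\xi|^2)^{-1/2}$. Then
\begin{align*}
\langle Y,\nu\rangle+2w(H_g-H_\bg)={}&-\Div_\Sigma\big((1-\tfrac u2)\xi\big)-\tfrac14H_\bg|h|^2-\tfrac12A(\xi,\xi)\\
&+O\big(|h|^2|\nabla h|+|A||h|^3\big).
\end{align*}
\end{lemma}

\begin{proof}
Differentiating the components of $h$ along $\Sigma$ gives
\begin{gather*}
(\nabla_ih)(e_j,e_k)=A_{ij}\xi_k+A_{ik}\xi_j,\qquad(\nabla_ih)(e_j,\nu)=\nabla^\Sigma_i\xi_j+uA_{ij},\\
(\nabla_ih)(\nu,\nu)=e_i(u)-2A(e_i,\xi).
\end{gather*}
Thus $\theta=\sum_i(\nabla_ih)(e_i,\cdot)$ satisfies
$$\theta(\nu)=\Div_\Sigma\xi+uH_\bg,\qquad\theta(\xi)=H_\bg|\xi|^2+A(\xi,\xi).$$
The normal derivatives in $\langle Z,\nu\rangle$ cancel, leaving
\begin{equation}\label{eq:Z}
\begin{split}
\langle Z,\nu\rangle&=(\nabla_\xi h)(\nu,\nu)-\theta(u\nu+\xi)\\
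&=\xi(u)-u\Div_\Sigma\xi-H_\bg(u^2+|\xi|^2)-3A(\xi,\xi).
\end{split}
\end{equation}

The outward unit normal for $g$ is $N=w(\nu-\xi)$, and $\bg(\nu,\cdot)=w\,g(N,\cdot)$. Put $T=\sum_i(\nabla_Nh)(e_i,e_i)$. Computing in the $g$-orthonormal frame $\{e_i,N\}$, we find
$$\langle W,\nu\rangle=w\big(\theta(N)-T\big),\qquad
H_g=-\sum_ig\big(\nabla_{e_i}e_i+\Gamma(e_i,e_i),N\big)=\frac{H_\bg}{w}-\theta(N)+\frac T2 .$$
Eliminating $T$ and using $w^2(u-|\xi|^2)=1-w^2$ yields
\begin{equation}\label{eq:W}
\begin{split}
\langle W,\nu\rangle+2w(H_g-H_\bg)&=2(1-w)H_\bg-w^2\theta(\nu-\xi)\\
&=(1-w)^2H_\bg+w^2\big(A(\xi,\xi)-\Div_\Sigma\xi\big).
\end{split}
\end{equation}
Now add half of \eqref{eq:Z} to \eqref{eq:W}, and substitute $w=1-\frac u2+O(|h|^2)$ and $|h|^2=u^2+2|\xi|^2$.
\end{proof}

\section{Volume comparison for small $V$-static balls}

\begin{proof}[Proof of Theorem A]
Let $g$ satisfy the curvature and boundary hypotheses, and suppose that
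\begin{equation}\label{eq:reverse}
\kappa\big(V_\Omega(g)-V_\Omega(\bg)\big)\leq0 .
\end{equation}
It suffices to show that $g$ is isometric to $\bg$ once $\eta=r+\|g-\bg\|_{C^2}$ is small. We write $o(1)$ for quantities tending to zero with $\eta$, uniformly in $r$ and $g$. The divergence of \eqref{eq:static} gives $f\,dR_\bg=0$, so $R_\bg$ is constant near $p$.

\medskip
\emph{Step 1: Rescaling.} Pull back by $x\mapsto\exp_p(rx)$, divide both metrics by $r^2$, and replace $(f,\kappa)$ by $(f,r^2\kappa)/f(p)$. This preserves \eqref{eq:static}, \eqref{eq:reverse} and the curvature and boundary hypotheses. It multiplies $|\nabla^j(g-\bg)|$ by $r^j$. Now $\Omega$ is the closed unit ball in $\mathbb R^n$, both metrics are within $o(1)$ of the Euclidean metric in $C^2$, and
\begin{equation}\label{eq:small}
|f-1|+|df|+|\kappa|+|Rm_\bg|=o(1),\qquad A_{ij}=\delta_{ij}+o(1).
\end{equation}

\medskip
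\emph{Step 2: Harmonic coordinates.} For each $\tilde g\in\{g,\bg\}$, let $y:\Omega\to\mathbb R^n$ solve $\Delta_{\tilde g}y=0$ with $y=x$ on $\Sigma$. By the Schauder estimate,
$$\|y-x\|_{C^{2,1/2}}\leq C\|\Delta_{\tilde g}x\|_{C^{0,1/2}}=o(1).$$
So $y$ is a smooth embedding which fixes $\Sigma$ pointwise, and hence a diffeomorphism of $\Omega$. Push each metric forward by its own $y$, moving $f$ together with $\bg$. Because $R_\bg$ is constant and $\Sigma$ is fixed, the curvature and boundary hypotheses still hold, as do \eqref{eq:static}, \eqref{eq:reverse} and \eqref{eq:small}.

The new metrics are within $o(1)$ of the Euclidean metric in $C^1$. Thus $h=g-\bg$ satisfies $\|h\|_{C^1}=o(1)$, and $\nabla^2x^\gamma=o(1)$. The coordinate functions are harmonic for both metrics, so
$$g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}=(g^{\alpha\beta}-\bg^{\alpha\beta})\nabla_\alpha\nabla_\beta x^\gamma=o(1)|h| .$$
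Therefore $\Div h=\frac12d\tau+o(1)(|h|+|\nabla h|)$, which implies
\begin{equation}\label{eq:Q}
Q(h)\geq|\nabla h|^2-o(1)\big(|h|^2+|\nabla h|^2\big).
\end{equation}

\medskip
\emph{Step 3: Integration.} Multiply \eqref{eq:R} by $f$ and integrate. By \eqref{eq:Y}, \eqref{eq:small} and \eqref{eq:Q},
\begin{equation}\label{eq:weighted}
0\leq\int_\Sigma f\langle Y,\nu\rangle+I-\frac14\int_\Omega|\nabla h|^2+o(\|h\|^2),
\end{equation}
where $I=\int_\Omega\big(\langle d\tau-\Div h,df\rangle-f\langle Ric_\bg,h\rangle\big)$. Integrate $I$ by parts, using \eqref{eq:static} and the fact that $\tau=u$ on $\Sigma$. This gives
$$I=\kappa\int_\Omega\tau-\int_\Sigma\xi(f)\leq-\int_\Sigma\xi(f)+o(\|h\|^2),$$
where the inequality follows from \eqref{eq:V}, \eqref{eq:reverse} and $\kappa=o(1)$. On the other hand, Lemma \ref{lem:boundary}, the hypothesis $H_g\geq H_\bg$ and \eqref{eq:small} give, after integration by parts on $\Sigma$,
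$$\int_\Sigma f\langle Y,\nu\rangle\leq\int_\Sigma\xi(f)-\Big(\frac{n-1}4-o(1)\Big)\int_\Sigma|h|^2 .$$
The integrals of $\xi(f)$ cancel in \eqref{eq:weighted}, and we obtain
$$\int_\Omega|\nabla h|^2+\int_\Sigma|h|^2\leq o(\|h\|^2).$$
Apply Friedrichs' inequality $\int_\Omega v^2\leq C\big(\int_\Omega|dv|^2+\int_\Sigma v^2\big)$ to $v=|h|$. Its constant is uniform because $\bg$ is nearly Euclidean. We conclude that $\|h\|^2\leq o(\|h\|^2)$, so $h=0$ when $\eta$ is small.
\end{proof}

\begin{remark}
The proof does not use $\kappa\neq0$. For $\kappa=0$, condition \eqref{eq:reverse} is automatic, and we recover the rigidity of small vacuum static balls due to Qing and Yuan \cite{QY}.
\end{remark}

\section{Volume comparison near closed Einstein metrics}

We first make the perturbation approximately divergence-free. We do this by moving the smooth reference metric instead of the perturbed one, so that the ordinary inverse function theorem applies.

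\begin{lemma}\label{lem:gauge}
Let $(M,\bg)$ be closed, and let $g_m\to\bg$ in $C^1$, with no $g_m$ isometric to $\bg$. For large $m$ there are metrics $\bg+h_m$ isometric to $g_m$ such that
\begin{equation}\label{eq:gauge}
\|h_m\|_{C^0}+\|h_m\|\to0,\qquad\|\Div h_m\|_{L^2}=o(\|h_m\|).
\end{equation}
\end{lemma}

\begin{proof}
Fix $q>n$. Let $X$ range over the $W^{2,q}$ vector fields which are $L^2$-orthogonal to the Killing fields, and let $s$ range over the divergence-free symmetric $2$-tensors in $W^{1,q}$. For small $X$, the map $\varphi_X(x)=\exp_xX(x)$ is a $C^1$ diffeomorphism, and $(\varphi_X^*\bg)(x)$ is a smooth function of $(x,X(x),\nabla X(x))$. Since $q>n$,
$$\Phi(X,s)=\varphi_X^*\bg+s$$
is a smooth map from a neighborhood of $(0,0)$ to the symmetric $2$-tensors in $W^{1,q}$. Its differential at $(0,0)$ is $(X,s)\mapsto\mathcal L_X\bg+s$, which is an isomorphism. Indeed, $X\mapsto\Div\mathcal L_X\bg$ is elliptic and self-adjoint, and its kernel consists of the Killing fields. These are orthogonal to $\Div h$ for every symmetric $h$, so $\Div\mathcal L_X\bg=\Div h$ has exactly one solution $X$ in our space.

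By the inverse function theorem, $g_m=\varphi_{X_m}^*\bg+s_m$ with $(X_m,s_m)\to0$. Here $s_m\neq0$, since a $C^1$ isometry between smooth metrics is smooth. Replace $X_m$ by a close smooth approximation, and redefine $s_m=g_m-\hat g_m$, where $\hat g_m=\varphi_{X_m}^*\bg$. By continuity, we can do this so that $(X_m,s_m)\to0$ still holds and $\|\Div s_m\|_{L^2}\leq\frac1m\|s_m\|$.

Now $\hat g_m\to\bg$ in $W^{1,q}\subset C^0$. The H\"older and Sobolev inequalities give
$$\|(\nabla^{\hat g_m}-\nabla)s_m\|_{L^2}\leq C\|\nabla\hat g_m\|_{L^n}\|s_m\|_{L^{2n/(n-2)}}=o(\|s_m\|).$$
So $s_m$ satisfies \eqref{eq:gauge} with norms and divergence taken in $\hat g_m$. Its push-forward $h_m$ by $\varphi_{X_m}$ therefore satisfies \eqref{eq:gauge} in $\bg$.
\end{proof}

We also note that \eqref{eq:stable} extends by density to TT tensors of class $W^{1,2}$. To see this, let $LX$ be the trace-free part of $\mathcal L_X\bg$. The operator $\Div L$ is elliptic and self-adjoint, and its kernel $\ker L$ is orthogonal to $\Div k$ for every trace-free $k$. Hence $k\mapsto k-L(\Div L)^{-1}\Div k$ is a $W^{1,2}$-bounded projection from trace-free tensors onto TT tensors, and it preserves smoothness.

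Both remaining theorems follow from the next statement.

\begin{proposition}\label{prop:rigidity}
Let $(M,\bg)$ be a closed strictly stable Einstein manifold. If $g$ is sufficiently $C^1$-close to $\bg$ and
\begin{equation}\label{eq:constraints}
R_g\geq R_\bg,\qquad V_M(g)=V_M(\bg),
\end{equation}
then $g$ is isometric to $\bg$.
\end{proposition}

\begin{proof}
Write $Ric_\bg=\mu\bg$, and suppose that the statement fails. The conditions \eqref{eq:constraints} are invariant under diffeomorphisms acting on $g$. So Lemma \ref{lem:gauge} provides metrics $g_m=\bg+h_m\neq\bg$ satisfying \eqref{eq:gauge} and \eqref{eq:constraints}. Put $t_m=\|h_m\|$ and $k_m=h_m/t_m$. After passing to a subsequence, $k_m\to k$ weakly in $W^{1,2}$ and strongly in $L^2$. By \eqref{eq:gauge}, $\Div k=0$.

Since the volumes agree, \eqref{eq:V} gives
\begin{equation}\label{eq:trace}
\int_M\big(\tr h_m-\tfrac12|h_m|^2\big)=-\frac14\int_M(\tr h_m)^2+o(t_m^2).
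\end{equation}
Integrating \eqref{eq:R} and using \eqref{eq:gauge} and \eqref{eq:trace}, we get
\begin{equation}\label{eq:key}
\begin{split}
\frac4{t_m^2}\int_M(R_{g_m}-R_\bg)&+\int_M|\nabla k_m|^2+\int_M|d\tr k_m|^2\\
&=\int_M\big(2\langle Rm_\bg\cdot k,k\rangle+\mu(\tr k)^2\big)+o(1).
\end{split}
\end{equation}
All three integrands on the left are nonnegative. In particular,
$$\|R_{g_m}-R_\bg\|_{L^1}=O(t_m^2).$$

We claim that $v=\tr k$ vanishes. For $\phi\in C^\infty(M)$, multiply \eqref{eq:R} by $\phi/t_m$ and integrate. The left side and all nonlinear terms contribute $O(t_m)$. By \eqref{eq:Y} and $\Div k=0$, the limit is
$$\int_M\big(\langle dv,d\phi\rangle-\mu v\phi\big)=0 .$$
Thus $v$ is smooth and $\Delta v=-\mu v$. Bochner's formula gives
$$\int_M|\nabla^2v|^2=\int_M\big((\Delta v)^2-\mu|dv|^2\big)=0,$$
so $v$ is constant. Dividing \eqref{eq:trace} by $t_m$ shows that $\int_Mv=0$, which proves the claim.

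Hence $k$ is TT. By weak lower semicontinuity, \eqref{eq:key} and \eqref{eq:stable},
$$\int_M|\nabla k|^2\leq\limsup_{m\to\infty}\int_M|\nabla k_m|^2\leq2\int_M\langle Rm_\bg\cdot k,k\rangle\leq\int_M|\nabla k|^2-c_0\int_M|k|^2 .$$
This forces $k=0$, and then $\nabla k_m\to0$ in $L^2$. So $\|k_m\|\to0$, contradicting $\|k_m\|=1$.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
Let $Ric_\bg=(n-1)\lambda\bg$ with $\lambda\in\mathbb R$. Let $g$ be $C^1$-close to $\bg$ with $R_g\geq R_\bg$, and suppose that
\begin{equation}\label{eq:wrong}
\lambda\big(V_M(g)-V_M(\bg)\big)\geq0 .
\end{equation}
Put $c=(V_M(g)/V_M(\bg))^{1/n}$. The metric $\tilde g=c^{-2}g$ is also $C^1$-close to $\bg$ and has the same volume as $\bg$. By \eqref{eq:wrong},
$$R_{\tilde g}=c^2R_g\geq c^2R_\bg\geq R_\bg .$$
Proposition \ref{prop:rigidity} shows that $\tilde g$ is isometric to $\bg$.

If $\lambda=0$, then \eqref{eq:wrong} is automatic, and Theorem C follows. If $\lambda\neq0$, then $R_{\tilde g}=R_\bg\neq0$ forces $c=1$ in the last display, so $g$ itself is isometric to $\bg$. Therefore $\lambda(V_M(g)-V_M(\bg))<0$ unless $g$ is isometric to $\bg$, in which case the volumes agree. This is Theorem B.
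\end{proof}

\end{document}
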